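\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\BEC}{\mathrm{BEC}}

\begin{document}
\title{Commitment Capacity of Unfair Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unfair channel is a noisy channel that favors a party who cheats: a dishonest sender has finer control of the output, and a dishonest receiver has a better view of the input. Its commitment capacity is known for binary symmetric noise. We give a single-letter formula for every finite unfair channel in which the honest channel is obtained from the dishonest sender's channel in only one way. This includes all channels with a binary output, and places no restriction on the receiver's advantage or on the interaction. A second formula covers all finite channels in which only the sender has an advantage. In the optimal scheme, the receiver announces almost all of his channel outputs, and lies about the rest. We show that on some channels commitment is possible only if the receiver's messages depend on his outputs. We also characterize when commitment is possible, and find channels that admit no commitment although they are not trivial.
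\end{abstract}

\begin{IEEEkeywords}
Bit commitment, commitment capacity, unfair noisy channel, elastic channel, less noisy order, information-theoretic security.
\end{IEEEkeywords}

\section{Introduction}

In a \emph{commitment scheme}~\cite{blum}, Alice commits to a message and opens it later. Bob should learn nothing about the message before it is opened, and Alice should be unable to open it in two ways. Against parties with unlimited computing power, this cannot be done by noiseless communication, but it can be done with a noisy channel $W$ from Alice to Bob~\cite{ck88,crepeau97}. Winter, Nascimento and Imai~\cite{wni} showed that the largest number of bits that can be committed per channel use, called the \emph{commitment capacity}, is
\begin{equation}
\max_{P_X} H(X|Y), \label{eq:wni}
\end{equation}
provided that no row of $W$ is a convex combination of the other rows.

This result assumes that a cheater faces the same noise as an honest party. Damg{\aa}rd, Kilian and Salvail~\cite{dks} removed the assumption by introducing \emph{unfair} channels. We describe an unfair channel by three channels $(W,L,V)$:
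\begin{equation}
\underbrace{X\xrightarrow{\;W\;}Y}_{\text{both honest}},\qquad
\underbrace{S\xrightarrow{\;L\;}Y}_{\text{Alice dishonest}},\qquad
\underbrace{X\xrightarrow{\;V\;}Z}_{\text{Bob dishonest}}.
\end{equation}
A cheater is always able to imitate the honest channel. That is, writing channels as stochastic matrices, the sets
\begin{equation}
\cK:=\{K:\,KL=W\},\qquad \cD:=\{D:\,VD=W\} \label{eq:KD}
\end{equation}
of channels $K$ from $X$ to $S$ and $D$ from $Z$ to $Y$ are nonempty. For binary symmetric noise, feasibility was settled in~\cite{dks} and the capacity in~\cite{cdn,bjmy}. The capacity of other unreliable channels was raised as a question in~\cite{cdn}. To our knowledge, neither a capacity formula nor a feasibility criterion has been found for general discrete noise when both parties have an advantage.

In this paper, we show that if $\cK$ has a single element $K$, then the commitment capacity is
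\begin{equation}
\sC=\max_{P_X}\;\min_{D\in\cD}\;\max_{P_{U,T|X,Y}}\big\{I(U;S|T,Y)-I(U;Z|T,Y)\big\}, \label{eq:main}
\end{equation}
where $X\to S\to Y$ follows $K$ and $L$, and $X\to Z\to Y$ follows $V$ and $D$.\footnote{It suffices to take $|\cU|,|\cT|\le|\cX|+1$. See Appendix~\ref{app:card}.} The condition on $\cK$ holds whenever the rows of $L$ are linearly independent. It entails no loss of generality when $Y$ is binary. The channel $V$ is arbitrary, and so is the interaction between the parties. For an arbitrary $\cK$, we prove upper and lower bounds, and show that they meet when only Alice has an advantage ($V=W$), where
\begin{equation}
\sC=\max_{P_X}\;\min_{K\in\cK}\big\{H(X|Y)-H(X|S)\big\}. \label{eq:sender}
\end{equation}
We do not determine the capacity in all the remaining cases, where $\cK$ has several elements and Bob also has an advantage.

The auxiliary random variables in \eqref{eq:main} are generated by Alice, yet they depend on Bob's output $Y$. This appears to defeat the purpose of the channel, since Bob checks an opening against $Y^n$, and an Alice who knows $Y^n$ can pass such a check with false inputs. Our scheme has Bob announce $Y^n$ after secretly replacing a small fraction of its entries by random symbols. As the fraction tends to zero, Alice obtains the full benefit of knowing $Y^n$. For any positive fraction, however, the check constrains her as tightly as if nothing had been announced.

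Such feedback can be indispensable. Take $W=\BSC(0.26)$ and $L=\BSC(0.2)$, and let $V=\BEC(e)$ be an erasure channel, where $e\le0.52$. The channel is trivial, i.e., it can be simulated by noiseless communication, if and only if $e\le0.2$. We show that commitment is possible if and only if $e>0.324$. If Bob's messages are not allowed to depend on his outputs, it is possible if and only if $e>0.36$. In contrast, the binary symmetric unfair channel admits commitment as soon as it is not trivial~\cite{dks}.

\section{Related Works}

\subsection{Commitment over Noisy Channels}

Cryptography from noisy channels goes back to Cr\'epeau and Kilian~\cite{ck88}, and an efficient commitment scheme for the binary symmetric channel was given in~\cite{crepeau97}. The capacity \eqref{eq:wni} is due to~\cite{wni}. Hashing-based schemes for correlated sources were given in~\cite{imnw}, and converse bounds for interactive schemes in~\cite{tw,hw}. In these works, the noise does not depend on who is cheating.

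\subsection{Unfair and Elastic Channels}

In the unfair noisy channel of~\cite{dks}, the crossover probability of a binary symmetric channel lies in $[\gamma,\delta]$ and may be set by a dishonest party. Commitment is possible exactly when $\delta<2\gamma(1-\gamma)$~\cite{dks}. In that range, Cr\'epeau, Dowsley and Nascimento~\cite{cdn} found the capacity to be $h(\gamma)-h(\theta)$, where $\theta=(\delta-\gamma)/(1-2\gamma)$. In the elastic channels of~\cite{kms}, the honest noise level is fixed and one party can lower it. The capacity when that party is the sender was determined by Budkuley, Joshi, Mamindlapally and Yadav~\cite{bjmy}. Other models of unreliable noise were studied in~\cite{dfms,wull}, mainly for oblivious transfer.

We use two techniques from this line of work. One is the pair of successive hash challenges in~\cite{dks}, which is also used in~\cite{cdn}. The other is the attack in which Alice adds part of the noise herself and then exploits her knowledge of it~\cite{dks,cdn,bjmy}. The new ingredient in our scheme is the randomized announcement of the outputs.

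\subsection{Wiretap Channels and Secret Key Agreement}

The difference of mutual informations in \eqref{eq:main} is familiar from the wiretap channel~\cite{ck78}. For each value of $Y$, the inner maximum in \eqref{eq:main} is the one-way secret key capacity of Ahlswede and Csisz\'ar~\cite{ac93}, with $S$ as the legitimate observation and $Z$ as the eavesdropper's. Our single-letterization follows these works. Maurer~\cite{maurer} showed that public feedback can create an advantage in key agreement. The present setting differs in that no honest party observes $S$, and the feedback comes from the party who plays the role of the eavesdropper.

\paragraph*{Notations}
All alphabets are finite. Logarithms are to the base $2$, $h$ is the binary entropy function, and $\bar p:=1-p$. Write $[n]:=\{1,\ldots,n\}$ and $Z_i^n:=(Z_i,\ldots,Z_n)$. Channels are row-stochastic matrices, so $KL$ is $K$ followed by $L$. Write $I(p,A)$ for the mutual information across a channel $A$ with input distribution $p$. The type of a sequence is its empirical distribution. We use $\|\cdot\|$ for the $\ell_1$ norm, and the total variation distance is half of the $\ell_1$ distance.

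\section{Preliminaries}

This section collects three standard facts.

\begin{lemma}\label{lem:type}
Let $A_1,\ldots,A_n\in\mathcal{A}$ be independent, not necessarily with the same distribution, and let $\hat P$ be their type. For $\kappa>0$,
\begin{equation}
\mathbb{P}\big(\|\hat P-\mathbb{E}[\hat P]\|>\kappa\big)\le|\mathcal{A}|/(n\kappa^2).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $\mathbb{E}[\|\hat P-\mathbb{E}[\hat P]\|^2]\le|\mathcal{A}|\sum_a\mathrm{Var}[\hat P(a)]\le|\mathcal{A}|/n$. Apply Markov's inequality.
\end{IEEEproof}
\medskip

The next result is a form of the leftover hash lemma~\cite{ill,bbcm}. A proof is included in Appendix~\ref{app:lhl}.

\begin{lemma}[Leftover hash lemma]\label{lem:lhl}
Let $U,T,B$ be jointly distributed, where $B$ takes at most $\sN_B$ values and $\mathbb{P}(P_{U|T}(U|T)>2^{-k})\le\epsilon$. Let $g$ be a uniformly random function into $\mathbb{Z}_{\sN}$, independent of $(U,T,B)$. The total variation distance between $(g(U),g,T,B)$ and $(C,g,T,B)$, where $C$ is uniform and independent of $(g,T,B)$, is at most
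\begin{equation}
\epsilon+\tfrac12\sqrt{\sN\,\sN_B\,2^{-k}}.
\end{equation}
\end{lemma}

\begin{definition}[Less noisy order~\cite{km}]
A channel $B$ from $X$ to $Z$ is \emph{less noisy} than a channel $A$ from $X$ to $S$ if $I(U;Z)\ge I(U;S)$ for every $P_{U,X}$, where $U\to X\to(S,Z)$.
\end{definition}

Equivalently, $p\mapsto I(p,B)-I(p,A)$ is concave~\cite{vandijk}. For binary inputs, this has the following explicit form, which is verified in Appendix~\ref{app:ln}.

\begin{lemma}\label{lem:ln}
Let $A,B$ have input alphabet $\{0,1\}$. Then $B$ is less noisy than $A$ if and only if, for all $\lambda\in(0,1)$,
\begin{equation}
\sum_z\frac{B(z|0)B(z|1)}{\lambda B(z|0)+\bar\lambda B(z|1)}\le\sum_s\frac{A(s|0)A(s|1)}{\lambda A(s|0)+\bar\lambda A(s|1)},
\end{equation}
where $0/0=0$.
\end{lemma}

\section{Commitment over an Unfair Channel}

We first define the setting. Fix channels $W:\cX\to\cY$, $L:\cS\to\cY$ and $V:\cX\to\cZ$ for which the sets in \eqref{eq:KD} are nonempty. Both sets are compact and convex. Alice holds a message $m$ from a set of size $\sN$, and each party has private randomness. A scheme has two phases.
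\begin{itemize}
\item \emph{Commit phase.} Alice uses the channel $n$ times. Before, between and after these uses, the parties may exchange any finite number of noiseless messages. Each channel input and each message may depend on everything its sender has seen.
\item \emph{Reveal phase.} Alice sends an \emph{opening}, consisting of a claimed message and a supporting string. Bob accepts or rejects it as a function of the opening and his view, which includes his private randomness.
\end{itemize}
If both parties are honest, the channel is $W$. A dishonest Alice chooses inputs $S_i\in\cS$, and Bob receives the outputs of $L$. A dishonest Bob receives the outputs of $V$ on Alice's inputs. The channel is memoryless in each case, and a dishonest party may deviate from the scheme arbitrarily.

\begin{definition}
A scheme is \emph{$\epsilon$-secure} if it has the following properties.
\begin{itemize}
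\item \emph{Correctness.} If both parties are honest, then for every $m$, Bob accepts with probability at least $1-\epsilon$.
\item \emph{Hiding.} For every dishonest Bob and all $m,m'$, his views of the commit phase under $m$ and $m'$ are within total variation distance $\epsilon$.
\item \emph{Binding.} For every dishonest Alice who outputs two openings at the end of the commit phase, the probability that they claim different messages and would both be accepted is at most $\epsilon$.
\end{itemize}
The \emph{commitment capacity} $\sC$ is the supremum of $\liminf_n n^{-1}\log\sN_n$ over sequences of $\epsilon_n$-secure schemes with $\epsilon_n\to0$.
\end{definition}

For an input distribution $P$, channels $K\in\cK$ and $D\in\cD$, and a channel $Q$ from $(X,Y)$ to $(U,T)$, consider the two distributions
\begin{equation}
P(x)K(s|x)L(y|s)Q(u,t|x,y),\qquad P(x)V(z|x)D(y|z)Q(u,t|x,y). \label{eq:two}
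\end{equation}
They have the same marginal on $(X,Y,U,T)$. Define
\begin{align}
J(P,Q,K,D)&:=H(U|T,Z,Y)-H(U|T,S,Y)=I(U;S|T,Y)-I(U;Z|T,Y),\\
G(P,K,D)&:=\max_Q J(P,Q,K,D).
\end{align}
By Appendix~\ref{app:card}, the maximum may be taken over a fixed compact set of channels $Q$. Hence $G$ is continuous. It is also nonnegative, since $U$ may be constant.

\subsection{Converse}

The following bound holds for every unfair channel.

\begin{thm}\label{thm:conv}
Let $\overline{\sC}:=\max_P\min_{K\in\cK,\,D\in\cD}G(P,K,D)$. Every $\epsilon$-secure scheme with $\epsilon\le1/6$ satisfies
\begin{equation}
(1-4\epsilon)\log\sN\le n\overline{\sC}+2h(3\epsilon). \label{eq:conv}
\end{equation}
In particular, $\sC\le\overline{\sC}$.
\end{thm}
\begin{IEEEproof}
Consider an honest execution with a uniform message $M$. Let $\Omega$ and $\Theta$ be the private randomness of Alice and Bob, and let $\Pi$ be the noiseless transcript of the commit phase. The random variables $\Xi:=(M,\Omega,\Theta,X^n,Y^n,\Pi)$ have a probability mass function of the form
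\begin{equation}
\alpha(m,\omega,x^n,\pi)\,\beta(\vartheta,y^n,\pi)\prod_{i=1}^nW(y_i|x_i). \label{eq:fact}
\end{equation}
Here $\alpha$ is the probability of $(m,\omega)$ times the indicator that Alice's inputs and messages are those prescribed by the scheme, and $\beta$ is the corresponding factor for Bob. Let $P_i$ be the distribution of $X_i$, so that $(X_i,Y_i)$ has distribution $P_i(x)W(y|x)$. Choose $K_i\in\cK$ and $D_i\in\cD$ with $G(P_i,K_i,D_i)\le\overline{\sC}$.

Suppose that a dishonest Alice follows the scheme, except that she passes $X_i$ through $K_i$ herself and feeds the result $S_i$ into $L$. The joint distribution of $(\Xi,S^n)$ is then \eqref{eq:fact} with $W(y_i|x_i)$ replaced by $K_i(s_i|x_i)L(y_i|s_i)$. This product form shows that $(M,\Omega)$ is independent of Bob's view $(\Theta,Y^n,\Pi)$ given $(S^n,\Pi)$. At the end of the commit phase, let Alice draw a fresh pair $(M',\Omega')$ from the conditional distribution of $(M,\Omega)$ given $(S^n,\Pi)$, and output the honest openings of both pairs. Each opening has the honest joint distribution with Bob's view, so each is rejected with probability at most $\epsilon$. The binding property gives $\mathbb{P}(M\ne M')\le3\epsilon$. By Fano's inequality,
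\begin{equation}
H(M|S^n,\Pi)\le H(M|M')\le h(3\epsilon)+3\epsilon\log\sN. \label{eq:bind}
\end{equation}

Suppose instead that a dishonest Bob passes $Z_i$ through $D_i$ to obtain $Y_i$, and otherwise follows the scheme. The joint distribution of $(\Xi,Z^n)$ is \eqref{eq:fact} with $W(y_i|x_i)$ replaced by $V(z_i|x_i)D_i(y_i|z_i)$. Let $O:=(Z^n,Y^n,\Pi)$, which is a function of his view. By the hiding property, $P_{M,O}$ is within total variation distance $\epsilon$ of $P_MP_O$. A maximal coupling conditional on $O$ therefore gives a uniform $\tilde M$, independent of $O$, with $\mathbb{P}(\tilde M\ne M)\le\epsilon$. Hence
\begin{equation}
H(M|Z^n,Y^n,\Pi)\ge H(\tilde M|O)-H(\tilde M|M)\ge(1-\epsilon)\log\sN-h(\epsilon). \label{eq:hide}
\end{equation}

The distribution of $\Xi$ is \eqref{eq:fact} in both attacks, so we can place them on one probability space. Given $\Xi$, let $S_1,\ldots,S_n,Z_1,\ldots,Z_n$ be independent, with $S_i$ and $Z_i$ having the distributions
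\begin{equation}
\frac{K_i(s|X_i)L(Y_i|s)}{W(Y_i|X_i)}\qquad\text{and}\qquad\frac{V(z|X_i)D_i(Y_i|z)}{W(Y_i|X_i)}.
\end{equation}
Let $T_i:=(S^{i-1},Z_{i+1}^n,Y^{i-1},Y_{i+1}^n,\Pi)$. Then $(M,T_i)\to(X_i,Y_i)\to(S_i,Z_i)$ is a Markov chain. Replacing $Z_i$ by $S_i$ one coordinate at a time,
\begin{align}
H(M|Z^n,Y^n,\Pi)-H(M|S^n,Y^n,\Pi)
&=\sum_{i=1}^n\big(H(M|T_i,Z_i,Y_i)-H(M|T_i,S_i,Y_i)\big)\nonumber\\
&\le\sum_{i=1}^nG(P_i,K_i,D_i)\;\le\;n\overline{\sC}. \label{eq:tele}
\end{align}
Combining \eqref{eq:bind}, \eqref{eq:hide} and \eqref{eq:tele} gives \eqref{eq:conv}.
\end{IEEEproof}

\subsection{Achievability}

In the scheme below, Bob announces the output $F$ of a channel $\Phi$ applied to $Y$. Alice then generates the auxiliary random variables from $(X,F)$. The only requirement on $\Phi$ is that its entries be positive.

\begin{thm}\label{thm:ach}
Fix a distribution $P$ with full support on $\cX$, a channel $\Phi:\cY\to\cY$ with positive entries, and a channel $Q:\cX\times\cY\to\cU\times\cT$. Then $\sC\ge a-b$, where:
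\begin{itemize}
\item $a$ is the minimum of $H(U|T,Z,F)$ under
\begin{equation}
P(x)V(z|x)E(f|z)Q(u,t|x,f), \label{eq:a}
\end{equation}
over all channels $E$ with $VE=W\Phi$;
\item $b$ is the maximum of $H(U|T,S,F)$ under
\begin{equation}
P(x)\,Q(u,t|x,f)\,K_{u,t,f}(s|x)\,(L\Phi)(f|s), \label{eq:b}
\end{equation}
over all families of channels $K_{u,t,f}\in\cK$.
\end{itemize}
\end{thm}
\begin{IEEEproof}
Assume $a>b$ and fix $0<\nu<(a-b)/7$. Delete any symbol of $\cZ$ that $V$ never outputs. Define the honest distribution and two posteriors by
\begin{gather}
P^\circ(x,u,t,f,y):=P(x)W(y|x)\Phi(f|y)Q(u,t|x,f),\\
\Lambda(y|s,f):=\frac{L(y|s)\Phi(f|y)}{(L\Phi)(f|s)},\qquad
\Gamma(x|z):=\frac{P(x)V(z|x)}{(PV)(z)}.
\end{gather}

\emph{Choice of the tolerance.} For a distribution $\sigma$ of $(X,U,T,F,S)$, write
\begin{equation}
(\sigma\Lambda)(x,u,t,f,y):=\sum_s\sigma(x,u,t,f,s)\Lambda(y|s,f).
\end{equation}
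We claim that $\sigma\Lambda=P^\circ$ forces $\sigma$ to have the form \eqref{eq:b}. Fix $(x,u,t,f)$, and let $w(s):=\sigma(x,u,t,f,s)/(L\Phi)(f|s)$. Since $\Phi(f|y)>0$, we can cancel it from both sides of $\sigma\Lambda=P^\circ$, which gives
\begin{equation}
\sum_sw(s)L(y|s)=P(x)Q(u,t|x,f)\,W(y|x)\qquad\text{for every }y. \label{eq:cancel}
\end{equation}
Summing over $y$ shows that $w$ has total mass $P(x)Q(u,t|x,f)$. Thus $w$ is this mass times a distribution on $\cS$ that $L$ maps to $W(\cdot|x)$. (If the mass is zero, any such distribution will do.) Taking these distributions as the rows of $K_{u,t,f}$ proves the claim.

For a distribution $\rho$ of $(Z,F)$, write $(\rho\Gamma)(x,f):=\sum_z\rho(z,f)\Gamma(x|z)$, and let $H_\rho$ denote entropy under $\rho(z,f)\Gamma(x|z)Q(u,t|x,f)$. If $\rho_Z=PV$ and $\rho\Gamma=P^\circ_{X,F}$, then $E:=\rho_{F|Z}$ satisfies $VE=W\Phi$ because $P$ has full support. In that case $H_\rho$ is the entropy under \eqref{eq:a}.

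By compactness and the continuity of entropy, there is therefore a $\kappa>0$ such that
\begin{align}
\|\sigma\Lambda-P^\circ\|\le2\kappa&\;\Longrightarrow\;H_\sigma(U|T,S,F)\le b+\nu, \label{eq:tolb}\\
\|\rho_Z-PV\|\le\kappa,\;\;\|\rho\Gamma-P^\circ_{X,F}\|\le2\kappa&\;\Longrightarrow\;H_\rho(U|T,Z,F)\ge a-\nu. \label{eq:tola}
\end{align}

\emph{The scheme.} Let
\begin{equation}
\sN_1:=\lceil2^{n(b+3\nu)}\rceil,\qquad\sN_2:=\lceil2^{n\nu}\rceil,\qquad\sN:=\lfloor2^{n(a-b-7\nu)}\rfloor.
\end{equation}
To commit to $m\in\mathbb{Z}_{\sN}$, the parties proceed as follows.
\begin{enumerate}
\item Alice sends $X^n$, drawn i.i.d.\ from $P$, through the channel.
\item Bob passes each $Y_i$ through $\Phi$ privately, and announces the result $F^n$.
\item Alice aborts if the type of $(X^n,F^n)$ is at distance more than $\kappa$ from $P^\circ_{X,F}$. Otherwise she draws $(U_i,T_i)\sim Q(\cdot,\cdot|X_i,F_i)$ independently for $i\in[n]$, and announces $T^n$.
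\item Bob sends a uniformly random function $g_1:\cU^n\to[\sN_1]$, and Alice replies with $g_1(U^n)$.
\item Bob sends a uniformly random function $g_2:\cU^n\to[\sN_2]$, and Alice replies with $g_2(U^n)$.
\item Alice sends a uniformly random function $g_3:\cU^n\to\mathbb{Z}_{\sN}$, together with $m+g_3(U^n)$.
\end{enumerate}
An opening is a triple $(m,x^n,u^n)$. Bob accepts it if Alice did not abort, the opening agrees with the three values she sent in Steps 4--6, and the type of $(x^n,u^n,T^n,F^n,Y^n)$ is within $\kappa$ of $P^\circ$. Correctness follows from Lemma~\ref{lem:type}. All the $O(\cdot)$ bounds below are uniform over the strategy of the dishonest party.

\emph{Binding.} Condition on the private randomness of a dishonest Alice. She receives nothing before Step 2, so her input sequence $s^n$ is now fixed. Condition also on $F^n=f^n$, which fixes her announcement $t^n$. Bob's only other messages are $g_1$ and $g_2$, which are independent of $Y^n$. Hence, given her entire view, $Y_1,\ldots,Y_n$ are independent with $Y_i\sim\Lambda(\cdot|s_i,f_i)$.

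Call a pair $(x^n,u^n)$ \emph{plausible} if the type $\sigma$ of $(x^n,u^n,t^n,f^n,s^n)$ satisfies $\|\sigma\Lambda-P^\circ\|\le2\kappa$. Each of her two openings is a function of her view. Given that view, the type that Bob checks has mean $\sigma\Lambda$. By Lemma~\ref{lem:type}, the probability that she outputs an opening that is not plausible and is accepted is $O(1/n)$.

Let $\cL$ be the set of sequences $u^n$ that occur in some plausible pair. This set is determined before $g_1$ is drawn. By \eqref{eq:tolb}, every $u^n\in\cL$ has empirical conditional entropy at most $b+\nu$ given $(t^n,s^n,f^n)$. Counting conditional types~\cite{ckbook}, for large $n$,
\begin{equation}
|\cL|\le(n+1)^{|\cU||\cT||\cS||\cY|}\,2^{n(b+\nu)}\le2^{n(b+2\nu)}.
\end{equation}
Fix an integer $k>\nu^{-1}\log|\cU|$. The probability that some $k+1$ distinct elements of $\cL$ have the same image under $g_1$ is at most
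\begin{equation}
|\cL|^{k+1}\sN_1^{-k}\le|\cU|^n2^{-kn\nu}\to0.
\end{equation}
Outside this event, at most $k$ elements of $\cL$ agree with Alice's reply in Step 4. The function $g_2$ is drawn after that reply, so it is injective on these elements except with probability at most $k^2/\sN_2$. When it is injective, at most one $u^n\in\cL$ agrees with both replies. Finally, $u^n$ and the data sent in Step 6 determine $m$. Hence the probability that two different messages are accepted tends to zero.

\emph{Hiding.} Condition on the private randomness of a dishonest Bob and on $Z^n=z^n$. This fixes his announcement $f^n$. The inputs $X_i$ are now independent, with $X_i\sim\Gamma(\cdot|z_i)$. Let $\rho$ be the type of $(z^n,f^n)$. By Lemma~\ref{lem:type}, the sequences $z^n$ with $\|\rho_Z-PV\|>\kappa$ have total probability $O(1/n)$, and we may discard them.

Suppose that $\|\rho\Gamma-P^\circ_{X,F}\|>2\kappa$. The type of $(X^n,f^n)$ has mean $\rho\Gamma$, so Alice aborts except with probability $O(1/n)$. Neither the decision to abort nor the transcript up to that point depends on $m$.

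Otherwise \eqref{eq:tola} applies. Let $B_0$ indicate whether Alice should abort. We can only help Bob by having her announce $B_0$ and then carry out Steps 3--6 regardless. The pairs $(U_i,T_i)$ are then independent, and the distribution of each is determined by $(z_i,f_i)$. Therefore $-\log P_{U^n|T^n}(U^n|T^n)$ is a sum of $n$ independent terms with uniformly bounded variances. Its mean is $nH_\rho(U|T,Z,F)\ge n(a-\nu)$. By Chebyshev's inequality,
\begin{equation}
\mathbb{P}\big(P_{U^n|T^n}(U^n|T^n)>2^{-n(a-2\nu)}\big)=O(1/n).
\end{equation}
Bob's view before Step 6, including his choices of $g_1$ and $g_2$, is determined by $T^n$ and $B:=(B_0,g_1(U^n),g_2(U^n))$. The random variable $B$ takes at most $2\sN_1\sN_2$ values, and
\begin{equation}
\sN\cdot2\sN_1\sN_2\cdot2^{-n(a-2\nu)}\le8\cdot2^{-n\nu}.
\end{equation}
By Lemma~\ref{lem:lhl}, $g_3(U^n)$ is within total variation distance $O(1/n)$ of being uniform and independent of $(g_3,T^n,B)$. So Bob's view is within $O(1/n)$ of a distribution that does not depend on $m$.

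We have shown that the rate $a-b-7\nu$ is achievable. The result follows by letting $\nu\to0$.
\end{IEEEproof}
\medskip

Equation \eqref{eq:cancel} is the reason why the announcement does not weaken the check. The channel $\Phi$ cancels from it, however close $\Phi$ is to the identity. Only the tolerance $\kappa$, and hence the required blocklength, depends on how rarely Bob lies.

\section{Commitment Capacity}

\subsection{An Advantage for Both Parties}

We now prove \eqref{eq:main}.

\begin{thm}\label{thm:main}
If $\cK=\{K\}$, then
\begin{equation}
\sC=\max_P\min_{D\in\cD}G(P,K,D).
\end{equation}
\end{thm}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:conv}. Since $G$ is continuous, it suffices to show that $\sC\ge G^*:=\min_{D\in\cD}G(P,K,D)$ for every $P$ with full support.

Fix any $Q$, and apply Theorem~\ref{thm:ach} with
\begin{equation}
\Phi_\eta(f|y):=(1-\eta)\mathbf{1}\{f=y\}+\eta/|\cY|,\qquad0<\eta<1.
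\end{equation}
Write $a_\eta,b_\eta$ for the resulting values. Every $K_{u,t,f}$ in \eqref{eq:b} equals $K$. As $\eta\to0$, the distribution \eqref{eq:b} tends to the first distribution in \eqref{eq:two}, with $F$ in place of $Y$. Hence $b_\eta\to H(U|T,S,Y)$. Let $E_\eta$ attain $a_\eta$. Since $VE_\eta=W\Phi_\eta\to W$, every limit point of $E_\eta$ lies in $\cD$. Hence $\liminf_{\eta\to0}a_\eta\ge\min_{D\in\cD}H(U|T,Z,Y)$. This shows that
\begin{equation}
\sC\ge\min_{D\in\cD}J(P,Q,K,D)\qquad\text{for every }Q. \label{eq:maxmin}
\end{equation}

It remains to exchange the optimizations over $Q$ and $D$. Under the second distribution in \eqref{eq:two}, the conditional distribution of $(X,U,T)$ given $(Z,Y)=(z,y)$ is $\Gamma(x|z)Q(u,t|x,y)$. It does not involve $D$, so
\begin{equation}
H(U|T,Z,Y)=\sum_{z,y}(PV)(z)\,D(y|z)\,H(U|T,Z=z,Y=y)
\end{equation}
is a linear function of $D$. The term $H(U|T,S,Y)$ does not depend on $D$ at all. Thus $J$ is affine in $D$.

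Fix $\nu>0$. The sets $\{D\in\cD:J(P,Q,K,D)>G^*-\nu\}$, indexed by $Q$, are relatively open and cover $\cD$. Let $Q_1,\ldots,Q_r$ index a finite subcover. By the minimax theorem, there is a distribution $\lambda$ on $[r]$ such that
\begin{equation}
\sum_{j=1}^r\lambda_jJ(P,Q_j,K,D)\ge G^*-\nu\qquad\text{for all }D\in\cD.
\end{equation}
Let $Q$ draw an index $j\sim\lambda$ independently of $(X,Y)$, apply $Q_j$, and append $j$ to $T$. Then $J(P,Q,K,D)$ equals the sum above. By \eqref{eq:maxmin}, $\sC\ge G^*-\nu$.
\end{IEEEproof}
\medskip

A row of $L$ that is a convex combination of the other rows can be deleted, since a dishonest Alice can reproduce it by randomizing her input. If $|\cY|=2$, repeating this leaves at most two rows, and they are linearly independent. Therefore Theorem~\ref{thm:main} determines the capacity of every unfair channel with a binary output.

The attack in Theorem~\ref{thm:conv} uses only Alice's knowledge of $S_i$, and not her ability to choose it. Hence Theorem~\ref{thm:main} also holds if the channel is the cascade $X\to S\to Y$ and $S$ merely leaks to a dishonest Alice, as in the passive model of~\cite{dks,dfms}.

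\subsection{An Advantage for the Sender Only}

We next prove \eqref{eq:sender}, in which $\cK$ is arbitrary.

\begin{thm}\label{thm:sender}
Every unfair channel satisfies
\begin{equation}
\sC\ge\max_P\min_{K\in\cK}\big\{H(X|Z)-H(X|S)\big\}. \label{eq:simple}
\end{equation}
Equality holds if $V=W$.
\end{thm}
\begin{IEEEproof}
By continuity, we may assume that $P$ has full support. Apply Theorem~\ref{thm:ach} with $U=X$, a constant $T$, and $\Phi(f|y)=1/|\cY|$. Under \eqref{eq:a}, $X\to Z\to F$ is a Markov chain, so $a=H(X|Z)$. Under \eqref{eq:b}, $F$ is uniform. Given $F=f$, the input $X$ has distribution $P$, and $S$ is obtained from it through a channel in $\cK$. Hence $b\le\max_{K\in\cK}H(X|S)$, which proves \eqref{eq:simple}.

For the converse, suppose that the two chains in \eqref{eq:two} can be combined into one Markov chain $X\to S\to Z\to Y$. Then, for every $Q$,
\begin{equation}
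J(P,Q,K,D)\le I(U;S|T,Z,Y)\le I(X;S|Z,Y)=H(X|Z)-H(X|S), \label{eq:chain}
\end{equation}
where the second inequality uses $(U,T)\to(X,Y)\to(S,Z)$. If $V=W$, such a chain exists for every $K\in\cK$, by taking $D$ to be the identity and $Z=Y$. The result follows from Theorem~\ref{thm:conv}.
\end{IEEEproof}
\medskip

When $L=V=W$ and no row of $W$ is a convex combination of the others, $\cK$ contains only the identity, and we recover \eqref{eq:wni}.

The binary symmetric results are also special cases. Let $W=\BSC(\delta)$, $L=\BSC(\gamma_A)$ and $V=\BSC(\gamma_B)$, where $\gamma_A,\gamma_B\le\delta<1/2$. Then $K=\BSC(\theta)$ with $\theta=(\delta-\gamma_A)/(1-2\gamma_A)$. If $\theta\le\gamma_B$, there is a chain $X\to S\to Z\to Y$ of binary symmetric channels, so \eqref{eq:chain} matches \eqref{eq:simple}. Their common value $I(X;S|Z)$ is concave and symmetric in $P$, and is maximized by the uniform input. If $\theta\ge\gamma_B$, there is a chain $X\to Z\to S\to Y$, so $G=0$ for the corresponding $D$. Hence $\sC=\max\{h(\gamma_B)-h(\theta),0\}$, in agreement with~\cite{cdn,bjmy}. In these cases Bob's announcement is not needed.

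\subsection{Schemes without Output Feedback}

To measure the effect of the announcement, call a scheme \emph{output-blind} if Bob's messages in the commit phase do not depend on $Y^n$. He may still send random challenges. Let $\sC_{\mathrm{blind}}$ be the capacity of such schemes. It turns out to be the secrecy capacity~\cite{ck78} of the wiretap channel $(K,V)$.

\begin{thm}\label{thm:blind}
If $\cK=\{K\}$, then
\begin{equation}
\sC_{\mathrm{blind}}=\max_{P_{U,X}}\big\{I(U;S)-I(U;Z)\big\}, \label{eq:blind}
\end{equation}
where $U\to X\to(S,Z)$. Moreover, every $\epsilon$-secure output-blind scheme with $\epsilon\le1/6$ satisfies \eqref{eq:conv} with $\sC_{\mathrm{blind}}$ in place of $\overline{\sC}$.
\end{thm}
\begin{IEEEproof}
Take $\Phi(f|y)=1/|\cY|$ in Theorem~\ref{thm:ach}, so that Bob can draw $F^n$ without looking at $Y^n$. Let $T$ be constant, and let $U$ be generated from $X$ alone. Then $a=H(U|Z)$ and $b=H(U|S)$. This proves achievability when $P_X$ has full support, and the general case follows by continuity.

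For the converse, repeat the proof of Theorem~\ref{thm:conv}. The bound \eqref{eq:bind} is unchanged, and \eqref{eq:hide} remains true when $Y^n$ is removed from the conditioning. Now $\beta$ does not depend on $y^n$, so we can sum \eqref{eq:fact} over $y^n$. Given $(M,X^n,\Pi)$, the sequences $S^n$ and $Z^n$ are therefore memoryless outputs of $K$ and $V$, and we couple them to be conditionally independent. The telescoping sum \eqref{eq:tele} then holds with all the $Y$'s deleted. Its $i$-th term is $I(M;S_i|T_i)-I(M;Z_i|T_i)$, where $(M,T_i)\to X_i\to(S_i,Z_i)$. Conditioning on the value of $T_i$ shows that this term is at most the right-hand side of \eqref{eq:blind}.
\end{IEEEproof}

\section{Feasibility of Commitment}

We say that \emph{commitment is possible} if, for every $\epsilon>0$, there is an $\epsilon$-secure scheme with $\sN=2$ and some number of channel uses. For $K\in\cK$, $D\in\cD$ and $y\in\cY$, define the channels
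\begin{equation}
A_y(s|x):=\frac{K(s|x)L(y|s)}{W(y|x)},\qquad B_{D,y}(z|x):=\frac{V(z|x)D(y|z)}{W(y|x)} \label{eq:cond}
\end{equation}
on the input alphabet $\cX_y:=\{x:W(y|x)>0\}$. These are the channels from $X$ to $S$ and from $X$ to $Z$ conditional on $Y=y$. We ignore any $y$ for which $\cX_y$ is empty.

\begin{thm}\label{thm:feas}
If $\cK=\{K\}$, then exactly one of the following holds.
\begin{enumerate}
\item There is a $D\in\cD$ such that $B_{D,y}$ is less noisy than $A_y$ for every $y$. In this case no scheme with $\sN\ge2$ is $0.02$-secure, however many channel uses it makes.
\item There is no such $D$. In this case $\sC>0$, and so commitment is possible.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
In the first case, $I(U;S|T=t,Y=y)\le I(U;Z|T=t,Y=y)$ for all $P,Q,t,y$. Hence $\overline{\sC}=0$, and \eqref{eq:conv} requires $1-4\epsilon\le2h(3\epsilon)$. This fails at $\epsilon=0.02$, where the two sides are $0.92$ and less than $0.66$.

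In the second case, let $P$ be uniform and fix $D\in\cD$. There are an output $y$ and a distribution $P'_{U,X}$, with $X\in\cX_y$, for which the mutual information of $U$ across $A_y$ exceeds that across $B_{D,y}$. The distribution $P_{X|Y=y}$ has full support on $\cX_y$, so it is a mixture in which $P'_X$ has positive weight. On the event $Y=y$, let $T$ indicate this component of the mixture, and generate $U$ according to $P'_{U|X}$ on that component. Let $U$ be constant everywhere else. This shows that $G(P,K,D)>0$. Since $G$ is continuous and $\cD$ is compact, Theorem~\ref{thm:main} gives $\sC>0$.
\end{IEEEproof}
\medskip

The impossibility argument of~\cite{dks} applies to channels that are \emph{trivial}, meaning that $K=VE$ for some $K\in\cK$ and some channel $E$. Such a channel can be simulated by having Alice generate $S$ and send it noiselessly, and having Bob apply $L$. Neither party gains a power that a cheater did not already have. The next result shows that triviality is not the only obstruction.

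\begin{thm}\label{thm:ex}
Let $W=\BSC(\delta)$, $L=\BSC(\gamma)$ and $V=\BEC(e)$, where $0<\gamma<\delta<1/2$ and $0\le e\le2\delta$. Let $\theta:=(\delta-\gamma)/(1-2\gamma)$, and assume that $\gamma/\bar\gamma\ge(\theta/\bar\theta)^2$. Then:
\begin{enumerate}
\item the channel is trivial if and only if $e\le2\theta$;
\item commitment is possible if and only if $e>2\theta\bar\theta\,(1+2\sqrt{\gamma\bar\gamma})$;
\item commitment by output-blind schemes is possible if and only if $e>4\theta\bar\theta$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Since $L$ is invertible, $\cK$ consists of $K=\BSC(\theta)$ alone. From the output of $\BEC(e)$, the least error probability in guessing a uniform input is $e/2$, and any crossover probability in $[e/2,1/2]$ can be obtained by symmetric processing. This proves the first claim, and shows that $\cD$ contains a channel $D$ that maps the erasure symbol $\mathsf{e}$ to a uniform bit.

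For the second claim, apply Lemma~\ref{lem:ln} to the channels \eqref{eq:cond}. Let $c:=\lambda W(y|1)+\bar\lambda W(y|0)$ and $p:=\lambda W(y|1)/c$. As $\lambda$ ranges over $(0,1)$, so does $p$. After multiplying both sides by $c$, the condition in the lemma becomes
\begin{equation}
\sum_zD(y|z)\frac{V(z|0)V(z|1)}{pV(z|0)+\bar pV(z|1)}\le\sum_sL(y|s)\frac{K(s|0)K(s|1)}{pK(s|0)+\bar pK(s|1)}. \label{eq:mmse}
\end{equation}
The left-hand side equals $e\,D(y|\mathsf{e})$. For $y=0$, the right-hand side equals
\begin{equation}
\theta\bar\theta\Big(\frac{\bar\gamma}{q}+\frac{\gamma}{1-q}\Big),\qquad q:=p\bar\theta+\bar p\theta\in(\theta,\bar\theta).
\end{equation}
Over $q\in(0,1)$, this is minimized at $q=\sqrt{\bar\gamma}/(\sqrt\gamma+\sqrt{\bar\gamma})$, which lies in $(1/2,\bar\theta]$ by assumption. Its infimum over $(\theta,\bar\theta)$ is therefore
\begin{equation}
\mu:=\theta\bar\theta\big(\sqrt\gamma+\sqrt{\bar\gamma}\big)^2=\theta\bar\theta\big(1+2\sqrt{\gamma\bar\gamma}\big).
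\end{equation}
By symmetry, the infimum is the same for $y=1$. So the first case of Theorem~\ref{thm:feas} holds if and only if some $D\in\cD$ has $e\,D(y|\mathsf{e})\le\mu$ for both $y$. Summing over $y$ shows that $e\le2\mu$ is necessary. The channel $D$ found above shows that it is sufficient.

For the third claim, Theorem~\ref{thm:blind} shows that output-blind commitment is possible if and only if $V$ is not less noisy than $K$. By Lemma~\ref{lem:ln}, $V$ is less noisy than $K$ if and only if
\begin{equation}
e\le\inf_{q\in(\theta,\bar\theta)}\theta\bar\theta\Big(\frac1q+\frac1{1-q}\Big)=4\theta\bar\theta,
\end{equation}
which is the known threshold for comparing these two channels~\cite{nair}.
\end{IEEEproof}
\medskip

For $\gamma=0.2$ and $\delta=0.26$, we have $\theta=0.1$. The three thresholds are $0.2$, $0.324$ and $0.36$, as stated in the introduction. For $0.2<e\le0.324$, the channel is not trivial, but not even one bit can be committed. For $0.324<e\le0.36$, the capacity is positive, although no output-blind scheme can commit to one bit.

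\section{Concluding Remarks}

We have determined the commitment capacity of finite unfair channels in two cases: when the honest channel factors uniquely through the dishonest sender's channel, which covers all binary-output channels, and when only the sender has an advantage. In the first case, commitment is impossible exactly when Bob can generate his output so that, given its value, his observation is less noisy than Alice's intermediate variable. When $\cK$ has several elements and $V\ne W$, Theorems~\ref{thm:conv} and~\ref{thm:ach} still apply, but we do not know whether they meet. The difficulty is that the converse uses one $K$ for each channel use, whereas in \eqref{eq:b} Alice may vary $K$ with the auxiliary random variables. It would also be of interest to find the second-order term, where the rate at which Bob lies must be balanced against the power of his check.

\appendix

\subsection{Cardinality Bounds}\label{app:card}

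Fix $P,Q,K,D$. For a distribution $p$ on $\cX_y$, let $\psi_y(p):=I(p,A_y)-I(p,B_{D,y})$, with the channels in \eqref{eq:cond}. Conditional on $Y=y$, we have the Markov chains $(U,T)\to X\to S$ and $(U,T)\to X\to Z$. Hence
\begin{equation}
J(P,Q,K,D)=\mathbb{E}\big[\psi_Y(P_{X|T,Y})-\psi_Y(P_{X|U,T,Y})\big].
\end{equation}
For each $(t,y)$, the vectors $(P_{X|u,t,y},\psi_y(P_{X|u,t,y}))$, indexed by $u$, lie in an affine space of dimension at most $|\cX|$. By Carath\'eodory's theorem, we can reweight them so that at most $|\cX|+1$ have positive weight and their mean is unchanged. Next, for each $y$, apply the same argument to the vectors
\begin{equation}
\big(P_{X|t,y},\;I(U;S|T=t,Y=y)-I(U;Z|T=t,Y=y)\big),
\end{equation}
indexed by $t$. Both steps preserve $P_{X|Y}$ and $J$. The labels of $U$ can be reused for different $(t,y)$, and those of $T$ for different $y$. So it suffices to take $|\cU|,|\cT|\le|\cX|+1$.

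\subsection{Proof of Lemma~\ref{lem:lhl}}\label{app:lhl}

Let $p(u,b|t):=P_{U,B|T}(u,b|t)\,\mathbf{1}\{P_{U|T}(u|t)\le2^{-k}\}$. The mass removed in this way is at most $\epsilon$ on average over $T$, and contributes at most $\epsilon$ to the total variation distance. For fixed $t$ and $b$, the independence of the values of $g$ gives
\begin{align}
\sum_{c\in\mathbb{Z}_{\sN}}\mathbb{E}\bigg[\Big|\sum_up(u,b|t)\big(\mathbf{1}\{g(u)=c\}-\sN^{-1}\big)\Big|\bigg]
&\le\sN\sqrt{\sN^{-1}\sum_up(u,b|t)^2}\nonumber\\
&\le\sqrt{\sN\,2^{-k}P_{B|T}(b|t)}.
\end{align}
By the Cauchy--Schwarz inequality, the sum over $b$ is at most $\sqrt{\sN\,\sN_B2^{-k}}$. Averaging over $t$ and dividing by $2$ completes the proof.

\subsection{Proof of Lemma~\ref{lem:ln}}\label{app:ln}

Write $A_x:=A(\cdot|x)$ and $A_\lambda:=\lambda A_0+\bar\lambda A_1$, and ignore outputs that never occur. We have
\begin{equation}
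\lambda\bar\lambda(A_0-A_1)^2=A_\lambda(A_0+A_1)-A_\lambda^2-A_0A_1
\end{equation}
pointwise. Measured in nats, the mutual information therefore satisfies
\begin{equation}
-\frac{\mathrm{d}^2}{\mathrm{d}\lambda^2}I\big((\lambda,\bar\lambda),A\big)=\sum_s\frac{(A_0(s)-A_1(s))^2}{A_\lambda(s)}=\frac1{\lambda\bar\lambda}\bigg(1-\sum_s\frac{A_0(s)A_1(s)}{A_\lambda(s)}\bigg).
\end{equation}
The same identity holds for $B$. The inequality in the lemma thus states that $I(\cdot,B)-I(\cdot,A)$ is concave.

\end{document}
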